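\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\hess}{\mathrm{Hess}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\<{\langle}
\def\>{\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Hypersurfaces of space forms with harmonic Weyl tensor or harmonic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give the local classification of the hypersurfaces of dimension $n\geq 4$ of a Riemannian space form whose Weyl tensor is divergence free. The main step is to show that they have at most three distinct principal curvatures. As a consequence we classify the hypersurfaces with harmonic curvature, with no assumption on the mean curvature or on the multiplicities of the principal curvatures. The proofs start from the comparison of two Codazzi tensors used by Canevari and Tojeiro in dimension three.
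\end{abstract}

Throughout, $\Q^{n+1}(c)$ is the simply connected Riemannian space form of curvature $c$, and a hypersurface $f\colon M^n\to\Q^{n+1}(c)$ is a smooth isometric immersion of a connected manifold. We write $A$ for its shape operator and $H=\tr A$.

A Riemannian manifold of dimension $n\geq 4$ has \emph{harmonic Weyl tensor} if that tensor is divergence free or, equivalently, if its Schouten tensor is a Codazzi tensor. It has \emph{harmonic curvature} if its Ricci tensor is a Codazzi tensor, which amounts to having harmonic Weyl tensor and constant scalar curvature; see \cite[Chapter 16]{be}. This paper answers the following question.\vspace{1ex}

\noindent\emph{Problem $*$: Which hypersurfaces $f\colon M^n\to\Q^{n+1}(c)$, $n\geq4$, have harmonic Weyl tensor, and which have harmonic curvature?}\vspace{1ex}

Three subclasses are classical: conformally flat hypersurfaces (Cartan \cite{ca}), Einstein hypersurfaces (Fialkow \cite{fi}) and hypersurfaces with parallel Ricci tensor (Ryan \cite{ry}). Hypersurfaces with harmonic curvature were treated by Omachi \cite{om} and Umehara \cite{um} when the mean curvature is constant. Ki, Nakagawa and Umehara \cite{knu} settled the case without simple principal curvatures, and found examples whose Ricci tensor is not parallel. There is also a note by Umehara \cite{um2} on the harmonic Weyl condition, which we have not been able to consult. To our knowledge, both parts of Problem $*$ have remained open in the presence of simple principal curvatures.

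In dimension three the Schouten tensor is Codazzi exactly when the metric is conformally flat. There is then a large class of hypersurfaces all of whose principal curvatures are simple, described by Hertrich-Jeromin \cite{hj} and by Canevari and Tojeiro \cite{ct}. Our main result says that this class has no counterpart in higher dimension.

\begin{theorem}\label{main}
A hypersurface $f\colon M^n\to\Q^{n+1}(c)$, $n\geq 4$, with harmonic Weyl tensor has at most three distinct principal curvatures at every point.
\end{theorem}

To list the solutions we need some terminology. A \emph{warped product representation} of $\Q^{n+1}(c)$ is an isometry $\Psi$ of $V\times_{\rho_1}F_1\times\cdots\times_{\rho_r}F_r$ onto an open subset of $\Q^{n+1}(c)$, where $V$ is open in a totally geodesic submanifold and the $F_i$ are complete umbilical submanifolds; see \cite{no}. If $c=0$, either $F_i$ is a sphere and $\rho_i$ is proportional to the distance to an axis, or $F_i$ is Euclidean and $\rho_i=1$.

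Given a hypersurface $g\colon L\to V$ with unit normal $\eta$, we say that $\Psi\circ(g\times\mathrm{id})$ is \emph{rotational over $g$} with \emph{fibers} $F_i$. Its principal curvatures are those of $g$, together with $-\eta(\log\rho_i)$ along each $F_i$. A \emph{rotation hypersurface} is one that is rotational over a curve with a single fiber. A \emph{standard product} is a hypersurface with exactly two principal curvatures, both constant, that is, a piece of $\mathbb S^k\times\mathbb S^{n-k}$, $\mathbb S^k\times\R^{n-k}$ or $\mathbb S^k\times\mathbb H^{n-k}$.

\begin{theorem}\label{weyl}
A hypersurface $f\colon M^n\to\Q^{n+1}(c)$, $n\geq 4$, has harmonic Weyl tensor if and only if, locally on an open dense subset, one of the following holds:
\begin{itemize}
\item[$(i)$] $f$ has a principal curvature of multiplicity at least $n-1$;
\item[$(ii)$] $f$ is a standard product;
\item[$(iii)$] $f$ is rotational over a curve, with two fibers of dimension at least two, the curvature $\lambda_0$ of the curve and the principal curvatures $\lambda_1,\lambda_2$ along the fibers are distinct, and
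\be\label{ode}
(\lambda_1-\lambda_2)H'=(\lambda_1-\lambda_0)\lambda_1'-(\lambda_2-\lambda_0)\lambda_2';
\ee
\item[$(iv)$] $f$ is rotational over a surface, with one fiber and warping function $\rho$, the principal curvatures $\lambda_1,\lambda_2$ of the surface and $\lambda_3$ along the fiber are distinct, and
\be\label{ma}
\rho^{n-1}(\lambda_1-\lambda_3)(\lambda_2-\lambda_3)\quad\mbox{is constant}.
\ee
\end{itemize}
\end{theorem}

The hypersurfaces in $(i)$ are the conformally flat ones. Equation (\ref{ode}) can be solved for $\lambda_0'$, so it is a third order ODE for the curve. Condition (\ref{ma}) is a Monge-Amp\`ere equation for the surface, which has local solutions by the Cauchy-Kovalevskaya theorem. Thus the bound in Theorem \ref{main} is attained. For harmonic curvature the list is much shorter.

\begin{theorem}\label{curv}
A hypersurface $f\colon M^n\to\Q^{n+1}(c)$, $n\geq 4$, has harmonic curvature if and only if, locally on an open dense subset, one of the following holds:
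\begin{itemize}
\item[$(a)$] $M^n$ has constant curvature $c$;
\item[$(b)$] $f$ is umbilical or a standard product;
\item[$(c)$] $f$ is a rotation hypersurface with constant scalar curvature;
\item[$(d)$] $c=0$ and $f$ is a cylinder over either a surface of constant curvature in $\R^3$ or a rotation hypersurface of constant scalar curvature in $\R^{k+1}$, $3\leq k<n$.
\end{itemize}
\end{theorem}

For $c=0$ our proof also works when $n=3$. It then recovers the Euclidean case of the theorem of do Rei Filho and Tojeiro \cite{rt} on conformally flat hypersurfaces with constant scalar curvature.

We take two things from \cite{ct}. The first is to play the Codazzi equations of $A$ against those of a second tensor that is an algebraic function of $A$. This makes the principal net holonomic and gives first order equations for the principal curvatures. The second is the Codazzi tensor attached to the data of a Ribaucour transformation.

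In higher dimension the first order equations turn out to be of the Loewner type studied by Gibbons and Tsarev \cite{gt}. We encode the Gauss equation in two rational functions of an auxiliary variable, a step suggested by the residue formulas for curvature of Gibbons, Lorenzoni and Raimondo \cite{glr}. Four distinct principal curvatures then produce a branched cover of the Riemann sphere, which we rule out by the Riemann-Hurwitz formula and a sign argument.

\section{The Codazzi equations}

In this section and the next we work on an open set where the distinct principal curvatures $\lambda_1,\ldots,\lambda_p$ have constant multiplicities $m_i$ and eigenbundles $E_i$. Set $\sigma=(H^2-\tr A^2)/(2n-2)$. By the Gauss equation, the Weyl tensor is harmonic if and only if
$$S=HA-A^2-\sigma I$$
is a Codazzi tensor, and the scalar curvature is constant if and only if $\sigma$ is.

\begin{lemma}\label{cod}
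The tensor $S$ is Codazzi if and only if the following hold:
\begin{itemize}
\item[$(a)$] $\<\nabla_XY,Z\>=0$ whenever $X,Y,Z$ lie in three different eigenbundles;
\item[$(b)$] $(\lambda_j-\lambda_i)Y(\lambda_i)=Y(\sigma)-\lambda_iY(H)$ for $Y\in E_j$ and $i\neq j$;
\item[$(c)$] $Y(\sigma)=\lambda_jY(H)$ for $Y\in E_j$, if $m_j\geq2$.
\end{itemize}
In that case, if $2\leq m_j\leq n-2$, all principal curvatures are constant along $E_j$.
\end{lemma}
\proof A tensor that equals $\beta_iI$ on each $E_i$ is Codazzi if and only if $\beta_j$ is constant along $E_j$ whenever $m_j\geq2$, and
\begin{align}
(\beta_j-\beta_k)\<\nabla_XY,Z\>&=(\beta_i-\beta_k)\<\nabla_YX,Z\>,\label{c1}\\
Y(\beta_i)\<X,X'\>&=(\beta_j-\beta_i)\<\nabla_XY,X'\>\label{c2}
\end{align}
for $X,X'\in E_i$, $Y\in E_j$, $Z\in E_k$ with $i,j,k$ distinct. These conditions hold for $A$. The eigenvalues $\mu_i$ of $S$ satisfy $\mu_j-\mu_k=(\lambda_j-\lambda_k)(H-\lambda_j-\lambda_k)$. Hence (\ref{c1}) for $S$ reduces to $(a)$, equation (\ref{c2}) reduces to $(b)$, and the remaining condition reduces to $(c)$.

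If $m_j\geq 2$ and $Y\in E_j$, then $Y(\lambda_j)=0$, while $(b)$ and $(c)$ give $Y(\lambda_i)=Y(H)$ for $i\neq j$. Thus $Y(H)=(n-m_j)Y(H)$, and the last assertion follows.\qed\vspace{2ex}

From now on assume that $S$ is Codazzi and that $m_j\leq n-2$ for all $j$. By Lemma \ref{cod} and (\ref{c2}), each $E_j$ with $m_j\geq2$ is spherical and has totally geodesic orthogonal complement. By Hiepko's theorem (see \cite{no}), $M^n$ is locally a warped product. Its fibers are the leaves of these $E_j$, and its base is tangent to the eigenbundles of rank one. The principal curvatures are functions on the base.

Choose a unit section $e_j$ of each $E_j$ and put
$$b_j=e_j(H),\qquad a_j=e_j(\sigma)-\lambda_jb_j.$$
Both vanish if $m_j\geq2$. For an auxiliary variable $z$, set
$$\zeta_j=z-\lambda_j,\qquad \xi_j=b_j-\frac{a_j}{\zeta_j},\qquad \kappa_j=\frac{a_j}{\zeta_j^2}-\frac{b_j}{\zeta_j},\qquad D_j=e_j+\xi_j\frac{\partial}{\partial z}.$$
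In this section and in Sections 2, 3 and 5, a prime denotes $\partial/\partial z$. Writing $\kappa_{ij}=\kappa_j(\lambda_i)$, part $(b)$ becomes
\be\label{loewner}
e_j(\lambda_i)=\xi_j(\lambda_i)=(\lambda_j-\lambda_i)\kappa_{ij},\qquad i\neq j.
\ee
If $m_j=1$, then $\nabla_Xe_j=\kappa_{ij}X$ for $X\in E_i$, $i\neq j$. Moreover, differentiating $H=\sum m_i\lambda_i$ gives
\be\label{nu}
\nu_j:=b_j-e_j(\lambda_j)=(n-1)b_j+a_j\sum_{i\neq j}\frac{m_i}{\lambda_j-\lambda_i}.
\ee
Computing the curvature tensor from this connection, the Gauss equation yields
\begin{gather}
c+\lambda_i\lambda_j+e_j(\kappa_{ij})+\kappa_{ij}^2+e_i(\kappa_{ji})+\kappa_{ji}^2+\sum_{k\neq i,j}\kappa_{ik}\kappa_{jk}=0,\quad i\neq j,\label{gauss}\\
e_k(\kappa_{ij})=\kappa_{ik}(\kappa_{kj}-\kappa_{ij}),\quad i,j,k\ \mbox{distinct}.\label{darboux}
\end{gather}

\section{Two rational functions}

Given rational functions $T,\Gamma$ of $z$, write
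$$[T,\Gamma](z,y)=(z-y)^2\Gamma(z)+(z-y)T'(z)-2T(z).$$
Define also
$$G_j=c+z\lambda_j+D_j\kappa_j+\kappa_j^2+\sum_{k\neq j}\kappa_{jk}\kappa_k .$$

\begin{lemma}\label{TG}
If $p\geq3$, there are real rational functions $T=-z^5+O(z^4)$ and $\Gamma=3z^3+O(z^2)$, depending smoothly on the point of $M^n$, such that
\be\label{key}
\zeta_j^3G_j+[T,\Gamma](z,\lambda_j)=0,\qquad 1\leq j\leq p.
\ee
Their finite poles lie among the $\lambda_j$, and at $\lambda_j$ we have
\be\label{laurent}
\begin{aligned}
T&=\frac{a_j^2}{\zeta_j}-a_j(2b_j+\nu_j)+\big(e_j(a_j)+b_j\nu_j+2b_j^2\big)\zeta_j+O(\zeta_j^2),\\
\Gamma&=-\frac{a_jb_j}{\zeta_j^2}+\frac{b_j^2}{\zeta_j}+e_j(b_j)+O(\zeta_j).
\end{aligned}
\ee
\end{lemma}
\proof Let
$$\Theta_0=[-z^5,\,3z^3-cz],\qquad \Theta_k=[a_k^2/\zeta_k,\ b_k^2/\zeta_k-a_kb_k/\zeta_k^2],\quad 1\leq k\leq p.$$
Each is a polynomial of degree at most two in its second argument. Expanding, one finds
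\be\label{theta}
\begin{aligned}
\Theta_0(y,z)-\Theta_0(z,y)&=(z-y)^3(c+zy),\\
\Theta_k(y,z)-\Theta_k(z,y)&=(z-y)^3\kappa_k(z)\kappa_k(y).
\end{aligned}
\ee
Since $D_j\zeta_j=\nu_j-a_j/\zeta_j$, the function $R_j=\zeta_j^3(D_j\kappa_j+\kappa_j^2)+\Theta_j(z,\lambda_j)$ is the polynomial
$$R_j=-2a_j(2b_j+\nu_j)+\big(e_j(a_j)+b_j\nu_j+2b_j^2\big)\zeta_j-e_j(b_j)\zeta_j^2.$$
By (\ref{theta}),
$$B_j(z):=\zeta_j^3G_j+\sum_{k\geq 0}\Theta_k(z,\lambda_j)=R_j(z)+\sum_{k\geq0,\,k\neq j}\Theta_k(\lambda_j,z),$$
so $B_j$ is a polynomial of degree at most two. Using (\ref{theta}) again, $B_j(\lambda_i)-B_i(\lambda_j)$ is $(\lambda_i-\lambda_j)^3$ times the left-hand side of (\ref{gauss}). Hence $B_j(\lambda_i)=B_i(\lambda_j)$.

Let $B(z,y)$ be the polynomial of degree at most two in each variable with $B(z,\lambda_j)=B_j(z)$ for $j=1,2,3$. It is symmetric, because it is so on a $3\times3$ grid. For any other $j$, the polynomials $B(z,\lambda_j)$ and $B_j(z)$ agree at $\lambda_1,\lambda_2,\lambda_3$, hence coincide.

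The brackets of the pairs
$$(1,0),\quad (z,0),\quad (z^2,0),\quad (0,1),\quad (z^3,-z),\quad (z^4,-2z^2)$$
are $-2$, $-z-y$, $-2zy$, $(z-y)^2$, $-zy(z+y)$ and $-2z^2y^2$. They form a basis of the symmetric polynomials of that type. Thus $-B=[q,\gamma]$ with $\deg q\leq4$ and $\deg\gamma\leq2$, and (\ref{key}) holds for
$$T=-z^5+q+\sum_k\frac{a_k^2}{\zeta_k},\qquad \Gamma=3z^3-cz+\gamma+\sum_k\Big(\frac{b_k^2}{\zeta_k}-\frac{a_kb_k}{\zeta_k^2}\Big).$$
Finally, if $T^*$ and $\Gamma^*$ are the regular parts at $\lambda_j$, then (\ref{key}) gives $R_j+[T^*,\Gamma^*](z,\lambda_j)=O(\zeta_j^3)$. This is (\ref{laurent}).\qed\vspace{2ex}

For a fixed index $k$ with $m_k=1$ we drop the subscript $k$ from $a,b,\zeta,\xi,\kappa,D$, and we define
$$U=DT-\Big(\frac a{\zeta^2}+\frac{2b}\zeta\Big)T,\qquad
W=D\Gamma+\Big(\frac a{\zeta^2}-\frac{2b}\zeta\Big)\Gamma-\frac b{\zeta^2}T'+\frac{2b}{\zeta^3}T.$$

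\begin{lemma}\label{transport}
$(i)$ If $p\geq4$, then $U=W=0$.

$(ii)$ If $p=3$, $\sigma$ is constant and $\det A\neq0$, then $U=\chi\prod_{i\neq k}\zeta_i^2$ with $\chi$ independent of $z$.
\end{lemma}
\proof We first claim that, in both cases,
\be\label{darbouxz}
D_k\kappa_j=\kappa_k(\kappa_{kj}-\kappa_j)\quad\mbox{if}\ j\neq k\ \mbox{and}\ m_j=m_k=1.
\ee
The difference of the two sides vanishes at infinity. It is regular at $\lambda_k$, where both sides have polar part $-a_k\kappa_j'(\lambda_k)/\zeta_k$. It has at most a double pole at $\lambda_j$, since $D_k\zeta_j=O(\zeta_j)$. So it vanishes identically as soon as it has two finite zeros. By (\ref{darboux}) it vanishes at every $\lambda_i$ with $i\neq j,k$. In case $(ii)$ it also vanishes at $0$, because then $a_i=-\lambda_ib_i$ and hence $\xi_i(0)=\kappa_i(0)=0$ for all $i$. The claim follows.

On the base of the warped product consider the system
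$$e_j(\lambda)=\xi_j(\lambda),\qquad e_j(\log\varphi)=\kappa_j(\lambda).$$
We have $[e_j,e_k]=\kappa_{jk}e_j-\kappa_{kj}e_k$. From (\ref{darbouxz}) and $\xi_j=-\zeta_j\kappa_j$ we get
$$D_j\kappa_k-D_k\kappa_j=\kappa_{jk}\kappa_j-\kappa_{kj}\kappa_k,\qquad D_j\xi_k-D_k\xi_j=\kappa_{jk}\xi_j-\kappa_{kj}\xi_k.$$
Thus the system is completely integrable, and the value of $\lambda$ at a given point can be any real number other than the $\lambda_i$.

A solution satisfies $\nabla(\lambda\varphi)=A\nabla\varphi$. By the Gauss and Codazzi equations, this implies that
$$\Phi=\hess\varphi+c\varphi I+\lambda\varphi A$$
is a Codazzi tensor; it is the tensor of \cite[Section 6]{ct} for the data $(\varphi,-\lambda\varphi)$. By (\ref{darbouxz}), $\Phi$ equals $\varphi G_j(\lambda)I$ on $E_j$. Applying (\ref{c2}) to $\Phi$, we obtain the identity of rational functions
\be\label{bianchi}
DG_j+\kappa G_j=\kappa_{jk}(G_k-G_j),\qquad j\neq k.
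\ee

Now let $F(z,y)=[T,\Gamma](z,y)/(z-y)^3$, so that $G_j=-F(z,\lambda_j)$, and put
$$K(z,y)=DF+\xi(y)\frac{\partial F}{\partial y}+\big(\kappa(z)+\kappa(y)\big)F-\kappa(y)F(z,\lambda_k).$$
By (\ref{loewner}) and (\ref{bianchi}), $K(z,\lambda_j)=0$ for all $j\neq k$. As a function of $y$, $K$ vanishes at infinity and is regular at $\lambda_k$, so it equals its polar part at $y=z$. With $u=z-y$ we have
$$\xi(z)-\xi(y)=\frac{au}{\zeta(\zeta-u)},\qquad \kappa(y)=\frac a{(\zeta-u)^2}-\frac b{\zeta-u},$$
and expanding in $u$ gives $K=-2U/u^3+U'/u^2+W/u$. Therefore the polynomial $y\mapsto[U,W](z,y)$, of degree at most two, vanishes at the $p-1$ points $\lambda_j$, $j\neq k$. This proves $(i)$.

In case $(ii)$ we get $[U,W](z,y)=W(z)\Pi(y)$, where $\Pi=\prod_{i\neq k}\zeta_i$. Hence $-2U=W\Pi$ and $-U'=W\Pi'$, so that $(U/\Pi^2)'=0$.\qed\vspace{2ex}

We also record that, by (\ref{loewner}) and (\ref{nu}), the characteristic polynomial $P=\prod_i\zeta_i^{m_i}$ of $A$ satisfies
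\be\label{P}
D\log P=\frac{(n-1)b}{\zeta}-\frac a{\zeta^2}.
\ee

\section{Proof of Theorem \ref{main}}

Suppose that the theorem fails. Then there is an open set on which $p\geq4$, the multiplicities are constant, and each of the functions $a_j,b_j$ vanishes either identically or nowhere. Note that $m_j\leq n-3$ for all $j$.

Call $\lambda_j$ \emph{active} if $a_j\neq0$, and \emph{passive} otherwise. Active principal curvatures are simple; let $s$ be their number. By (\ref{laurent}), they are the finite poles of $T$, and these poles are simple with positive residue. At a passive $\lambda_j$, equations (\ref{laurent}) and (\ref{nu}) give
\be\label{passive}
T=(n+1)b_j^2\zeta_j+O(\zeta_j^2),\qquad \Gamma=b_j^2/\zeta_j+e_j(b_j)+O(\zeta_j).
\ee
At a given point of $M^n$, let $\E$ be the set of zeros of $T$ in $\C$ that are multiple or are principal curvatures. Let $\Z$ be the set of the remaining zeros.

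\begin{lemma}\label{count}
We have $|\E|\leq2$, $s\geq2$ and $\Z\neq\emptyset$.
\end{lemma}
\proof Let $u$ be the number of passive $\lambda_j$ with $b_j\neq0$, and let $v$ be the number of distinct multiple zeros of $T$, so that $|\E|=u+v$. Along the real line, $T$ changes from negative to positive at each of its $s$ poles and at those $u$ zeros. Since $T\sim-z^5$, it changes from positive to negative at no fewer than $s+u+1$ zeros, and any of these that is multiple has order at least three.

As $T$ has $s+5$ zeros counted with multiplicity,
$$s+5\geq(s+u+1)+u+2v.$$
Thus $|\E|\leq2$. All passive $\lambda_j$ lie in $\E$, so $s\geq p-2\geq2$. Finally, $T$ has at least $s+1\geq3$ distinct zeros, so $\Z\neq\emptyset$.\qed\vspace{2ex}

Define
$$\psi=-\frac{(TP)'}{(n+1)TP},\qquad Q=\frac\Gamma T-\psi^2-\psi'-\psi\frac{T'}T,\qquad \omega=\frac{(TP)^{2/(n+1)}}{T}.$$
The function $Q$ is rational, and the branches of $\omega$ differ by constant factors. At an active $\lambda_k$ the product $TP$ is finite and nonzero, so $\omega$ has a simple zero there.

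\begin{lemma}\label{even}
Near an active $\lambda_k$, the quotient $Q/\omega^2$ is a holomorphic function of $\Lambda=\int_{\lambda_k}^z\omega\,dz$.
\end{lemma}
\proof Note that $\xi'=a/\zeta^2$ and $D(g')=(Dg)'-\xi'g'$ for any $g$. Lemma \ref{transport} and (\ref{P}) give $D\log(TP)=(n+1)b/\zeta$. Hence $D\omega=-\xi'\omega$ and
\begin{align*}
D\psi&=-\xi'\psi+b/\zeta^2,\\
D(\psi')&=-2\xi'\psi'-\xi''\psi-2b/\zeta^3,\\
D(T'/T)&=-\xi'T'/T+\xi''-2b/\zeta^2,\\
D(\Gamma/T)&=-2\xi'\Gamma/T+bT'/(\zeta^2T)-2b/\zeta^3.
\end{align*}
It follows that $DQ=-2\xi'Q$, and so $D(Q/\omega^2)=0$.

Moreover $(D\Lambda)'=0$, so $D\Lambda$ equals its value $\beta=-a\omega'(\lambda_k)\neq0$ at $\lambda_k$. In the local coordinate $w=\sqrt\Lambda$ write $Q/\omega^2=\sum_lg_lw^l$. The $g_l$ are smooth functions on an open subset of $M^n$, and they vanish identically for $l$ sufficiently negative. Since $Dw=\beta/(2w)$,
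$$e_k(g_l)+\tfrac12(l+2)\beta g_{l+2}=0.$$
By induction, $g_l=0$ whenever $l$ is odd or negative.\qed\vspace{2ex}

From now on the point of $M^n$ is fixed, and we work on the Riemann sphere. In a local coordinate $w$ centered at a point of the sphere, $\omega\,dz$ is $w^{\alpha-1}dw$ times a holomorphic unit, for some real number $\alpha$. If $\alpha>0$ and $Q\,dz^2=(hw^{-2}+O(w^{-1}))dw^2$, put $\delta=1+4h/\alpha^2$.

At a finite point where $T$ and $P$ have orders $t$ and $m$, and where $\Gamma/T=gw^{-2}+O(w^{-1})$ with $w$ a translate of $z$, we have
\be\label{alpha}
\alpha=\frac{2(t+m)}{n+1}-t+1,\qquad 4h+\alpha^2=(t-1)^2+4g.
\ee
The formula for $\alpha$ holds with no assumption on $\Gamma/T$. Since $m\leq n-3$, it shows that a multiple zero of $T$ has $\alpha<0$ unless $t=2$ and $m\geq1$. In that case the zero is a passive $\lambda_j$ with $b_j\equiv0$, so $g=0$ by (\ref{passive}). At infinity, the leading terms of $T$ and $\Gamma$ give $\alpha=2(n-3)/(n+1)$ and $4h+\alpha^2=4$.

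Call a finite point \emph{ordinary} if it is neither a zero nor a pole of $T$. Every point with $\alpha>0$ appears in the following table, and all other points lie in $\E$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
\mbox{point}&\alpha&\delta\\ \hline
\mbox{ordinary}&1&1\\
\mbox{active}&2&1\\
\mbox{in }\Z&2/(n+1)&0\\
\infty&2(n-3)/(n+1)&(n+1)^2/(n-3)^2\\
\mbox{passive, }t=1&4/(n+1)&(n+1)/4\\
\mbox{passive, }t=2,\ \alpha>0&(2m+3-n)/(n+1)&1/\alpha^2
\end{array}
$$
In the last three rows $\delta>1$.

\begin{lemma}\label{luroth}
There is a nonconstant rational function $R$, with local degree $r(z)$ at $z$, such that:
\begin{itemize}
\item[$(i)$] $r$ is even at every active point;
\item[$(ii)$] $\alpha/r$ is constant on each fiber of $R$, and so is $\delta$ if $\alpha>0$ on that fiber.
\end{itemize}
\end{lemma}
\proof The function $Q$ is not zero, since $h\neq0$ at infinity. Let $\theta=\omega'/\omega-Q'/(2Q)$, a rational function. At a point with $\alpha>0$ and $h\neq0$, the form $\theta\,dz$ has a simple pole with residue $\alpha$, so $R_1=Q/\theta^2$ takes the value $(\delta-1)/4$. Comparing $\infty$ with a point of $\Z$, we see that $R_1$ is not constant.

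Let $R_2=R_1'/\theta$. By L\"uroth's theorem, $\C(R_1,R_2)=\C(R)$ for some rational function $R$. By Lemma \ref{even}, near an active point $R_1$ and $R_2$ are meromorphic functions of $\Lambda$. Hence so is $R$, which proves $(i)$.

The differentials $\theta\,dz=dR_1/R_2$ and $Q\,dz^2=R_1(\theta\,dz)^2$ are pull-backs by $R$. At every point,
$$\alpha=\mathrm{Res}(\theta\,dz)+\tfrac12\big(\mathrm{ord}(Q\,dz^2)+2\big).$$
Pulling back multiplies both summands by $r$ and multiplies $h$ by $r^2$. This proves $(ii)$.\qed\vspace{2ex}

\noindent\emph{Proof of Theorem \ref{main}:} Let $d$ be the degree of $R$. By Lemma \ref{luroth} and the table, each fiber of $R$ is contained in $\Z$, or is contained in $\E\cup\{\infty\}$, or consists of ordinary and active points.

Two fibers contained in $\E\cup\{\infty\}$ would have at most three points together. They would account for at least $2d-3$ of the total ramification $2d-2$, whereas the active points contribute at least $s\geq2$. Hence $\E\cup\{\infty\}$ is a single fiber, and we may take it to be the set of poles of $R$.

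It follows that each $y\in\E$ has $\alpha>0$ and the same $\delta$ as $\infty$. The equation $(n-3)^2=4(n+1)$ has no integer solution, so $y$ belongs to the last row of the table, with $\alpha=(n-3)/(n+1)$. Thus $y$ is a double zero of $T$, it is a principal curvature of multiplicity $n-3$, and $r(\infty)=2r(y)$. Writing $\epsilon=|\E|$, we obtain
$$n=s+\epsilon(n-3),\qquad |\Z|=s+5-2\epsilon,$$
and $2+\epsilon$ divides $d$ if $\epsilon>0$.

Let $L\geq1$ be the number of fibers contained in $\Z$. On each of them $r$ is constant. On a fiber of ordinary and active points, Lemma \ref{luroth} gives an integer $l\geq1$ such that $r=l$ at the ordinary points and $r=2l$ at the active ones. The ramification of such a fiber is $d(1-1/l)$ plus the number of its active points. The Riemann-Hurwitz formula therefore reads
$$2d-2=(Ld-|\Z|)+(d-1-\epsilon)+s+d\sum(1-1/l),$$
that is,
\be\label{rh}
d\Big(L-1+\sum(1-1/l)\Big)=4-\epsilon.
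\ee
Consequently, either $L\geq2$ and $d\leq4-\epsilon$, or else $L=1$, $|\Z|$ divides $d$ and $d\leq8-2\epsilon$.

If $\epsilon=0$, then $R$ is a polynomial with at least $s=n$ critical points, so $d\geq5$. Hence $L=1$ and $n+5=|\Z|\leq8$, which is false.

If $\epsilon=2$, then $s\geq2$ forces $n=4$, $s=2$ and $|\Z|=3$. Since $4$ divides $d$, we have $L=1$ and $d=4$. But then $|\Z|$ does not divide $d$.

It remains to exclude $\epsilon=1$. Here $\E=\{y\}$, $s=3$ and $|\Z|=6$. Either $d=3$ and $L=2$, or $d=6$ and $L=1$. In the second case (\ref{rh}) provides a fiber with $l=2$, so $R$ differs by a constant from the square of a function of degree three. In both cases we obtain a rational function $\hat R\sim z^2$ of degree three such that:
\begin{itemize}
\item its only finite pole is a simple pole at $y$;
\item its finite critical points are the active points, say $\lambda_1<\lambda_2<\lambda_3$;
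\item $\Z$ is the zero set of $q(\hat R)$ for a monic quadratic polynomial $q$.
\end{itemize}
With $P_0=\zeta_1\zeta_2\zeta_3$, this means that
$$\hat R'=\frac{2P_0}{(z-y)^2},\qquad T=-\frac{(z-y)^4\,q(\hat R)}{P_0}.$$
After adding a constant we may assume that $\hat R$ is real, and then $q$ is real. Since the residues of $T$ are positive,
\be\label{signs}
q(\hat R(\lambda_1))<0,\qquad q(\hat R(\lambda_2))>0,\qquad q(\hat R(\lambda_3))<0.
\ee

As $\hat R'$ has no residue at $y$, we have $P_0'(y)=0$. Replacing $z$ by $-z$ if necessary, we may assume that $\lambda_2<y<\lambda_3$. The sign of $\hat R'$ gives $\hat R(\lambda_1)<\hat R(\lambda_2)$. The value $\hat R(\lambda_2)$ is taken twice at $\lambda_2$ and once on $(-\infty,\lambda_1)$, so it is not taken on $(y,+\infty)$. Since $\hat R\to+\infty$ at $+\infty$, it follows that $\hat R(\lambda_2)<\hat R(\lambda_3)$. Now (\ref{signs}) contradicts the convexity of $q$.\qed

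\section{Proof of Theorem \ref{weyl}}

We use the following theorem of N\"olker \cite{no}. Suppose that the second fundamental form of an isometric immersion of $M_0\times_{\bar\rho_1}M_1\times\cdots\times_{\bar\rho_r}M_r$ into a space form vanishes on pairs of vectors tangent to different factors. Then the immersion is $\Psi\circ(f_0\times\cdots\times f_r)$, where $\Psi$ is a warped product representation, $f_0\colon M_0\to V$ and $f_i\colon M_i\to F_i$ are isometric immersions, and $\bar\rho_i=\rho_i\circ f_0$.\vspace{1ex}

\noindent\emph{Proof of Theorem \ref{weyl}:} Hypersurfaces as in $(i)$ are conformally flat \cite{ca}, and standard products are locally symmetric. Both have harmonic Weyl tensor.

Assume that $f$ has harmonic Weyl tensor, that the multiplicities are constant and that $(i)$ fails. By Theorem \ref{main}, $p$ is $2$ or $3$. If no principal curvature is simple, all of them are constant by Lemma \ref{cod}, and (\ref{gauss}) gives $c+\lambda_i\lambda_j=0$ for $i\neq j$. This is impossible for three distinct numbers, so $(ii)$ holds.

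Otherwise $p=3$, with one or two simple principal curvatures. Apply N\"olker's theorem to the warped product of Section 1. Exactly one of $f_0,\ldots,f_r$ has codimension one. If it were $f_i$ with $i\geq1$, then $A$ would vanish on all the other factors, hence on two different eigenbundles. So it is $f_0$, and $f$ is rotational over a curve with two fibers or over a surface with one fiber.

For any such rotational hypersurface with $p=3$, the conditions of Lemma \ref{cod} hold automatically, except for $(b)$ when $m_j=1$. That condition asks for the vanishing of
$$C_i=(\lambda_i-\lambda_j)e_j(\lambda_i)-\lambda_ie_j(H)+e_j(\sigma),\qquad i\neq j.$$
The definition of $\sigma$ gives $\sum_{i\neq j}m_iC_i=0$. Hence the condition is equivalent to the equality of the two $C_i$. Over a curve, this equality is (\ref{ode}).

Over a surface, (\ref{c2}) gives $e_1(\log\rho)=e_1(\lambda_3)/(\lambda_1-\lambda_3)$. Using $H=\lambda_1+\lambda_2+(n-2)\lambda_3$, we obtain for $j=1$ that
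$$C_2-C_3=(\lambda_3-\lambda_1)(\lambda_2-\lambda_3)\,e_1\big(\log|\rho^{n-1}(\lambda_1-\lambda_3)(\lambda_2-\lambda_3)|\big),$$
and similarly for $j=2$. So the condition is (\ref{ma}). This proves both implications, since harmonicity of the Weyl tensor on a dense open set extends by continuity.\qed

\section{Proof of Theorem \ref{curv}}

The case $c\neq0$ rests on the following fact.

\begin{lemma}\label{two}
If $c\neq0$, a hypersurface of dimension $n\geq4$ with harmonic curvature has at most two distinct principal curvatures at each point.
\end{lemma}
\proof Otherwise, by Theorem \ref{main}, there is an open set on which $p=3$, the multiplicities are constant, and each $\lambda_j$ and each $b_j$ vanishes identically or nowhere. Since $\sigma$ is constant, $a_j=-\lambda_jb_j$.

If $\lambda_i\equiv0$, then $\kappa_{ik}=0$ for all $k$ by (\ref{loewner}), and $a_i=b_i=0$ by (\ref{nu}). Then (\ref{gauss}) gives $c=0$. Hence $\det A\neq0$. As in Section 4, (\ref{gauss}) also shows that the $b_j$ do not all vanish. Thus one or two principal curvatures are active, and the others are multiple zeros of $T$.

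From $\xi_j(0)=\kappa_j(0)=0$ we get $G_j(0)=c$. By (\ref{key}), $[T,\Gamma](0,y)=cy^3-c\prod_j(y-\lambda_j)$, the product being over the three distinct principal curvatures. Hence
\be\label{zero}
T(0)=-\frac c2\prod_j\lambda_j,\qquad T'(0)=-2T(0)\sum_j\frac1{\lambda_j}.
\ee
Moreover, (\ref{laurent}) and (\ref{nu}) show that
\be\label{Xi}
\Xi:=TP/z^{n+1}\quad\mbox{satisfies}\quad\Xi'(\lambda_k)=0\quad\mbox{at every active }\lambda_k.
\ee

\noindent\emph{Case 1: one principal curvature is active.} Call it $\lambda_0$, and the others $\lambda_1,\lambda_2$. Then $T=-\zeta_1^2\zeta_2^2\,q/\zeta_0$ with $q$ monic quadratic. By (\ref{zero}),
$$q=z^2+\tfrac32u\lambda_0z-\tfrac12u\lambda_0^2,\qquad u=c/(\lambda_1\lambda_2),$$
and $1+u\neq0$ because $\lambda_0$ is a pole. In terms of $x_i=\lambda_0/(\lambda_i-\lambda_0)$, condition (\ref{Xi}) becomes
\be\label{J}
J:=n-\frac12+\sum_{i=1}^2(m_i+2)x_i=\frac1{2(1+u)}.
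\ee
Let $X=(\lambda_0/b_0)e_0$ and $N=n-2+m_1x_1+m_2x_2$. By (\ref{loewner}) and (\ref{nu}), $X(\log|\lambda_i|)=x_i$ and $X(\log|\lambda_0|)=-N$. Hence
\be\label{field}
X(x_i)=-x_i(1+x_i)(x_i+N),\qquad X(u)=-u(x_1+x_2).
\ee
Differentiating (\ref{J}), we find that $(x_1,x_2)$ lies on the cubic
$$\mathcal C:=\sum_{i=1}^2(m_i+2)x_i(1+x_i)(x_i+N)+J(1-2J)(x_1+x_2)=0.$$
Since $x_i\neq0,-1$ and $x_1\neq x_2$, the point $(x_1,x_2)$ is not a zero of the planar vector field in (\ref{field}). So the cubic has an irreducible component $\mathcal C_0$ over $\C$, different from the diagonal, that is invariant under this field.

The diagonal $x_1=x_2=x$ is also invariant, and on it
$$\mathcal C=x\big((n+3)(1+x)(nx+n-2)+2J(1-2J)\big),\qquad J=n-\tfrac12+(n+3)x.$$
This polynomial has degree three, so $\mathcal C_0$ does not meet the diagonal at infinity. A common point of two distinct invariant curves is a zero of the field, which leaves $x=0$, $x=-1$ and $x=(2-n)/n$.

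At $x=-1$ we have $J=-7/2$, so $\mathcal C\neq0$. At $x=(2-n)/n$ we have $J=6/n-3/2$, so $\mathcal C\neq0$ unless $n=4$. If $n=4$, say $(m_1,m_2)=(1,2)$, the differential of $\mathcal C$ at that point is a nonzero multiple of $11dx_1+17dx_2$. The eigendirections of the linearized field are $(1,1)$ and $(2,-1)$. Neither is tangent to the cubic, so $\mathcal C_0$ does not pass through this point either. Finally, $x=0$ is a simple root, because $-3n^2+7n-8\neq0$.

By B\'ezout's theorem, $\mathcal C_0$ is a line through the origin. Thus $x_1/x_2$ is constant along $X$, which by (\ref{field}) means that $1+x_1+x_2+N=0$ on $\mathcal C_0$. This fails at the origin.\vspace{1ex}

\noindent\emph{Case 2: two principal curvatures $\lambda_1,\lambda_2$ are active.} Then $\lambda_3$ has multiplicity $m=n-2\geq2$. Since $e_k(H)=b_k$ and $e_k(\lambda_3)=b_k\lambda_3/(\lambda_3-\lambda_k)$, the differentials of $H$ and $\lambda_3$ are independent. So $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ fills an open piece of a level set of the nondegenerate quadratic form
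$$(n-1)\sigma=(\lambda_1+m\lambda_3)(\lambda_2+m\lambda_3)-\tfrac12m(m+1)\lambda_3^2 .$$
This level set is irreducible, so we may assume that $\lambda_1+\lambda_2\neq0$.

Let $\omega_0=P/z^{n-1}$ and
$$Y=\frac{\Xi'}{\omega_0}=\frac1{z^2}\Big(T'+\frac{P'}PT-\frac{n+1}zT\Big).$$
By (\ref{Xi}), $Y$ has no finite pole other than $0$. Thus
$$Y=-4z^2+\sum_{l=-3}^{1}y_lz^l,\qquad Y(\lambda_3)=0.$$
Call a quantity \emph{admissible} if it is $c$ times a homogeneous rational function of $\lambda$ whose denominator is a product of linear forms. By (\ref{zero}), $y_{-3}$ and $y_{-2}$ are admissible.

Fix $k\in\{1,2\}$ and let $\Pi=\prod_{i\neq k}\zeta_i$. We have $D\log z=b/\zeta$. By (\ref{P}) and Lemma \ref{transport},
$$D\omega_0=-\xi'\omega_0,\qquad D\Xi=\chi\Pi^2\omega_0/z^2 .$$
Differentiating the second equation in $z$ gives $\omega_0DY=(\chi\Pi^2\omega_0/z^2)'$. Evaluating at $\lambda_k$, we get $-aY'(\lambda_k)=\chi\Pi(\lambda_k)^2/\lambda_k^2$. On the other hand,
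$$\chi\Pi(0)^2=U(0)=e_k(T(0))+3bT(0)/\lambda_k,$$
which is $b$ times an admissible quantity by (\ref{zero}), (\ref{loewner}) and (\ref{nu}). Hence $Y'(\lambda_1)$ and $Y'(\lambda_2)$ are admissible.

These two values and $Y(\lambda_3)=0$ determine $y_1,y_0,y_{-1}$. We conclude that $Y-Y_0$ has admissible coefficients, where $Y_0$ is given by
$$Y_0'=-\frac8{z^2}\,\zeta_1\zeta_2\Big(z+\frac{\lambda_1\lambda_2}{\lambda_1+\lambda_2}\Big),\qquad Y_0(\lambda_3)=0.$$
Since $\omega_0Y=\Xi'$ has no residue at infinity, we obtain a relation $\mathcal A(\lambda)+c\mathcal B(\lambda)=0$. Here $\mathcal A$ is the coefficient of $1/z$ in the expansion of $\omega_0Y_0$ at infinity, and $\mathcal A$ and $\mathcal B$ are homogeneous of degrees four and two.

After clearing the linear denominators, the left-hand side of this relation is divisible by $\sigma-\sigma_0$, where $\sigma_0$ is the constant value of $\sigma$. Taking top degree parts, we see that $\mathcal A$ vanishes on the cone $\sigma=0$ wherever it is regular, in particular where $\lambda_3(\lambda_1+\lambda_2)\neq0$. However, at the point $((1-m)/2,0,1)$ of that cone,
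$$\omega_0Y_0=-4z\Big(z+\frac{m-1}2\Big)(z+m)\Big(1-\frac1z\Big)^{m+1},$$
which gives $\mathcal A=-m^2(m^2-1)/6\neq0$. This contradiction proves the lemma.\qed\vspace{2ex}

\noindent\emph{Proof of Theorem \ref{curv}:} Each hypersurface in the list is locally symmetric, or conformally flat with constant scalar curvature, or the product of one of these with a flat factor. Hence it has harmonic curvature.

For the converse, suppose first that $c\neq0$. By Lemma \ref{two}, only cases $(i)$ and $(ii)$ of Theorem \ref{weyl} occur. Locally on an open dense subset, either $(b)$ holds or $f$ has principal curvatures $\lambda$ and $\mu$ of multiplicities $n-1$ and $1$. If $\lambda\equiv0$, we have $(a)$. If $\lambda\neq0$, the constancy of $\sigma$ makes $\mu$ a function of $\lambda$. A hypersurface with these properties is contained in a rotation hypersurface, by do Carmo and Dajczer \cite[Theorem 4.2]{dcd}. Thus $(c)$ holds.

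Suppose now that $c=0$. The cylinder $\hat f=f\times\mathrm{id}\colon M^n\times\R^2\to\R^{n+3}$ has harmonic curvature, and $0$ is a multiple principal curvature of $\hat f$. Apply Theorem \ref{weyl} to $\hat f$. In case $(i)$, the principal curvature of high multiplicity must be $0$, so $M^n$ is flat. In case $(ii)$, $f$ satisfies $(b)$.

In cases $(iii)$ and $(iv)$, the principal curvature along some fiber vanishes. Its warping function $\rho$ then satisfies $\eta(\rho)=0$, and $\rho$ is constant on the base by (\ref{loewner}). Hence that fiber is Euclidean. So $\hat f$ is a cylinder over a rotation hypersurface or over a surface, and its Euclidean factor is tangent to the kernel of the shape operator, which contains $\R^2$. Since the scalar curvature is constant, $f$ satisfies $(c)$ or $(d)$.\qed

\end{document}
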